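\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\def\im{\mathrm{i}}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\la{\langle}
\def\ra{\rangle}
\def\II{\mathrm{II}}
\def\sD{\mathsf{D}}
\def\bD{\mathbb{D}}
\def\cF{\mathcal{F}}

\begin{document}

\title{\large\bf The untruncated effective action of the heterotic string\\ on manifolds with $SU(3)$ structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the $N=1$ couplings of heterotic supergravity on an arbitrary compact manifold with $SU(3)$ structure. We keep all Kaluza-Klein modes, all torsion classes, a varying dilaton and warp factor, and a general gauge bundle. We find the holomorphic gauge kinetic function of the full tower of vectors, together with its electric and magnetic $D$-terms. With the K\"ahler potential and the superpotential, they reproduce the ten-dimensional scalar potential and the complete spin-$\frac12$ mass matrix, exactly and off shell. The heavy gravitini appear as negative directions of the kinetic matrices. These directions cannot be avoided in general. Near any vacuum with $h^{0,2}=0$ they drop out for a distinguished choice of $SU(3)$ structure and warp factor.
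\end{abstract}

\section{Introduction}

The heterotic string offers a direct route from ten dimensions to chiral gauge theories with $N=1$ supersymmetry. Calabi-Yau compactifications leave many scalars without a potential. This is one reason to allow for three-form flux and torsion on the internal manifold $Y$ \cite{Str,Hull}. As long as $Y$ has an $SU(3)$ structure, one expects the reduced action to be governed by a K\"ahler potential $K$, a superpotential $W$, a gauge kinetic function $f$ and moment maps $P$.

Benmachiche, Louis and Mart\'\i nez-Pedrera \cite{BLM} extracted these couplings from the fermionic action, where $W$ and $P$ occur linearly. They postulated a finite set of light forms, removed the $SU(3)$ triplets, and took the dilaton and the warp factor to be constant. They did not derive the mass matrix of the spin-$\frac12$ fields or the scalar potential. For particular finite ans\"atze the potential had been matched in \cite{GLM,dCGLM}.

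Much has been learned about the theory without truncation, following the strategy developed for type II strings in \cite{GLW,KM}. The superpotential has been expanded about supersymmetric vacua in \cite{OHS,AOMSS}, and the metric on their moduli space was found in \cite{COM}. Both have recently been studied at higher order in $\alpha'$ \cite{McO,MY}. The work closest to ours is that of Ashmore, Strickland-Constable, Tennyson and Waldram \cite{ASTW}; see also \cite{GRT}. It gives a K\"ahler potential, a superpotential and a moment map on the space of unwarped generalized $SU(3)$ structures, and recovers the vacuum conditions from them. Separately, the ten-dimensional potential is known to be a sum of squares with both signs \cite{CCDL,HLMM,CMTW}. Ashmore, Minasian and Proto \cite{AMP} argued that, once the $F$-term equations are imposed, it is the square of the moment map, with $\mathrm{Re}f$ given by the generalized metric. For M-theory the potential has been studied in $N=1$ superspace in \cite{BBGLR}.

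To our knowledge, no holomorphic gauge kinetic function has been given for the untruncated heterotic theory. Nor has its potential or its fermion mass matrix been derived from $N=1$ data at a general point of field space. The purpose of this paper is to do both. We impose no field equation and no condition on the torsion, and obtain the following results.
\begin{itemize}
\item[(i)] The gauge kinetic function exists once magnetic gauge parameters are included. It is the holomorphic Lagrangian subspace \eqref{F}. The magnetic $D$-term is the gradient of the warp factor.
\item[(ii)] With $K$, $W$, $f$ and $P$ given by \eqref{K}, \eqref{W}, \eqref{F} and \eqref{P}, the ten-dimensional potential is exactly
\begin{equation}
V=e^K\big(K^{I\bar J}D_IW\overline{D_JW}-3|W|^2\big)+\tfrac12(\mathrm{Re}f)^{-1}(P,P)\ .
\label{main}
\end{equation}
The same data give the mass terms of all spin-$\frac12$ fields, their mixing with the light gravitino and their supersymmetry shifts.
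\item[(iii)] Both kinetic matrices in \eqref{main} have negative directions, which account for the mixing of the light gravitino with the heavy ones. An example shows that they are necessary. Near a vacuum with $h^{0,2}=0$ we prove that they drop out for a locally unique choice of $SU(3)$ structure and warp factor. We also give the exact error made in $V$ by a finite truncation.
\end{itemize}

We work with the two-derivative theory, including the Green-Schwarz Bianchi identity. As in \cite{OHS,ASTW}, the tangent bundle connection may be included as an auxiliary gauge field. We do not treat the higher corrections that come from its composite nature \cite{McO}. We also do not reduce four-fermion terms, terms containing four-dimensional field strengths, or couplings of fermions to space-time derivatives of scalars.

Section~\ref{sec-su3} sets up the geometry and section~\ref{sec-spec} lists the four-dimensional fields. In section~\ref{sec-action} we reduce the action and compare it term by term with $N=1$ supergravity. Section~\ref{sec-susy} treats the supersymmetry transformations and establishes (iii). Two appendices contain the spinor algebra and the supergravity formulas used for comparison.

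\section{Manifolds with $SU(3)$ structure}\label{sec-su3}

Let $Y$ be a compact connected six-manifold. In the string frame we take
\begin{equation}
ds^2=e^{2\Delta(y)}g_{\mu\nu}dx^\mu dx^\nu+g_{mn}dy^mdy^n\ ,
\end{equation}
with an arbitrary dilaton $\phi(y)$. We abbreviate
\begin{equation}
\sigma_k=e^{k\Delta-2\phi}\sqrt{g_6}\ ,\qquad \dv_ku=\sigma_k^{-1}\partial_m(\sigma_ku^m)\ .
\end{equation}
All integrals are over $Y$.

We use the generalized tangent bundle $E=TY\oplus T^*Y\oplus\mathrm{ad}$ \cite{CMTW,KSV}, where $\mathrm{ad}$ is the adjoint bundle of the gauge group. Its pairing and bracket are
\begin{equation}
\begin{aligned}
\la x+\omega+s,\,x'+\omega'+s'\ra&=\tfrac12\big(\omega(x')+\omega'(x)+\tr ss'\big)\ ,\\
[x+\omega+s,\,x'+\omega'+s']&=[x,x']+\big(\nabla_xs'-\nabla_{x'}s+[s,s']+F(x,x')\big)\\
&\quad+L_x\omega'-i_{x'}d\omega+i_{x'}i_xH+\tr\big(s'\nabla s-s'i_xF+s\,i_{x'}F\big)\ .
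\end{aligned}
\label{bracket}
\end{equation}
The Bianchi identity $dH=\frac12\tr F\wedge F$ guarantees the Jacobi identity $[u,[u',u'']]=[[u,u'],u'']+[u',[u,u'']]$. The bracket preserves the pairing and obeys $[u,u']+[u',u]=2d\la u,u'\ra$. A section of $E$ acts on functions through its vector part.

The form $\tr$ contains $\alpha'$ and is negative definite on the physical gauge algebra. We only need it to be invariant and non-degenerate. It may therefore include an $\mathfrak{so}(6)$ factor of the opposite sign, which supplies the term $\tr R\wedge R$. Our identities hold for every value of the corresponding connection. For the Hull connection and constant $\Delta$, the potential below is the full potential at order $\alpha'$ \cite{HLMM}.

The metric, the two-form and the gauge field are encoded in a positive subbundle $C_+\subset E$. In the splitting adapted to them, $C_+=\{x+g(x)\}$. We write $C_-$ for its orthogonal complement. Following \cite{ASTW}, an $SU(3)$ structure $(J,\Omega_\eta)$ selects the isotropic subbundle $L\subset C_+\otimes\mathbb C$ spanned by
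\begin{equation}
e_i=x_i+g(x_i)=x_i+\im\,i_{x_i}J\ ,\qquad i=1,2,3\ .
\end{equation}
Here $x_i$ is a local unitary frame of $T^{0,1}Y$. We normalize $\im\,\Omega_\eta\wedge\bar\Omega_\eta=8\,\mathrm{vol}$ and require $\bar\Omega_\eta(x_1,x_2,x_3)=-\im\sqrt8$, so that the frame is fixed up to $SU(3)$.

We complete it to a frame $e_A=(e_i,\bar e_i,e_\alpha)$, where the $e_\alpha$ are a real frame of $C_-$ and
\begin{equation}
\la e_i,\bar e_j\ra=\delta_{ij}\ ,\qquad \la e_\alpha,e_\beta\ra=-h_{\alpha\beta}\ ,
\end{equation}
with $h$ constant. The matrix $h$ is positive except along the auxiliary $\mathfrak{so}(6)$. Indices $\alpha$ are always moved with $h$, and both $X\cdot X'$ and $|X_\alpha|^2$ denote contraction with $h$. Indices $a,b,c$ run over $C_+$. Repeated indices, and indices inside $|\ |^2$, are summed.

The structure functions $c_{ABC}=\la[e_A,e_B],e_C\ra$ are totally antisymmetric. For arbitrary sections,
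\begin{equation}
\la[u,u'],u''\ra=c_{ABC}u^Au'^Bu''^C+\la e_A,e_B\ra\big(u(u'^A)u''^B-u'(u^A)u''^B+u''(u^A)u'^B\big)\ .
\label{frame}
\end{equation}
Write $c_{AB|CD}=\la[e_A,e_B],[e_C,e_D]\ra$. Pairing the Jacobi identity with $e_D$ gives
\begin{equation}
e_Ac_{BCD}-e_Bc_{ACD}+e_Cc_{ABD}-e_Dc_{ABC}=c_{AB|CD}-c_{AC|BD}+c_{AD|BC}\ .
\label{jacobi}
\end{equation}

The $F$- and $D$-terms will involve $\Delta_A=e_A(\Delta)$ and the combinations
\begin{equation}
\nu=c_{123}\ ,\qquad \nu^i_\alpha=\tfrac12\epsilon^{ijk}c_{\alpha jk}\ ,\qquad \tau_A=c_{Aj\bar j}\ ,\qquad t_i=\tau_i+\dv_3e_i\ .
\label{torsion}
\end{equation}
Note that $\tau_\alpha$ is imaginary and $\tau_{\bar i}=-\bar\tau_i$. Also $|\Delta_\alpha|^2=2|\Delta_i|^2$, because $d\Delta$ is null in $E$. The quantities $\nu$, $\nu^i_\alpha$, $\tau_\alpha$ and $t_i$ are tensors, as \eqref{spin1} shows. They combine $H$, $F$, $d\phi$, $d\Delta$ and the five torsion classes. For example, \eqref{bracket} gives
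\begin{equation}
[e_i,e_j]=[x_i,x_j]+\im\,i_{[x_i,x_j]}J+i_{x_j}i_{x_i}(H+\im\,dJ)+F(x_i,x_j)\ ,
\end{equation}
and hence
\begin{equation}
\nu=\tfrac12(H+\im\,dJ)(x_1,x_2,x_3)\ ,\qquad \Omega_\eta\wedge(H+\im\,dJ)=4\sqrt2\,\nu\,\mathrm{vol}\ .
\label{nu}
\end{equation}

\section{The four-dimensional spectrum}\label{sec-spec}

We do not expand in a basis of forms. Each component below is an arbitrary function on $Y$ and stands for a whole Kaluza-Klein tower.

\subsection{Bosonic spectrum}

The chiral coordinates are a density-valued trivector $Z$ and a complex density $S$,
\begin{equation}
Z=\sigma_3\,e_1\wedge e_2\wedge e_3\ ,\qquad S+\bar S=\sigma_0\ .
\end{equation}
For constant $\Delta$, $Z$ is the generalized $SU(3)$ structure of \cite{ASTW}. The pair $(Z,S)$ determines $\Delta$ and $\phi$ separately. The imaginary part of $S$ is the axion dual to $B_{\mu\nu}$. Constant complex rescalings of $Z$ are redundant.

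Holomorphic coordinates $(z,w,\chi,\beta)$ centred at any given configuration are defined by
\begin{equation}
\begin{gathered}
Z'=e^z\sigma_3\,E_1\wedge E_2\wedge E_3\ ,\qquad S'=S+\sigma_0w\ ,\\
E_i=e_i+\chi_i^\alpha e_\alpha+M_{ij}\bar e_j\ ,\qquad M_{ij}=\beta_{ij}+\tfrac12\chi_i\cdot\chi_j\ ,
\end{gathered}
\label{coords}
\end{equation}
with $\beta_{ij}=-\beta_{ji}$. The symmetric part of $M$ is fixed by $\la E_i,E_j\ra=0$. We also set $q=z+w$. To first order, $\chi$ contains all variations of the metric, the two-form and the gauge field. The triplet $\beta$ rotates the $SU(3)$ structure at fixed $C_+$.

Gauge parameters are pairs $U=(u,\tilde u)$, where $u$ is a section of $E$ and $\tilde u$ is a density-valued section of $E$. They act holomorphically by
\begin{equation}
\delta_UZ=\mathcal L_uZ\ ,\qquad \delta_US=\partial_m(Su^m+\im\,\tilde u^m)\ ,
\label{gauge}
\end{equation}
where $\mathcal L_u$ acts as $[u,\cdot\,]$ on $E$ and as the Lie derivative on densities. The electric parameter $u$ generates diffeomorphisms and the gauge transformations of the two-form and the gauge field. The magnetic parameter $\tilde u$ generates those of the dual six-form. This doubling is familiar from \cite{CDFGI}. It is convenient to trade $U$ for
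\begin{equation}
b_+=\frac{Su+\im\,\tilde u}{\sigma_0}\ ,\qquad b_-=\frac{\bar Su-\im\,\tilde u}{\sigma_0}\ ,\qquad u=b_++b_-\ .
\end{equation}
The field-independent electric-magnetic pairing, multiplied by $\im$, is
\begin{equation}
\mathcal B(U,U')=\im\int\big(\la\tilde u,u'\ra-\la u,\tilde u'\ra\big)=\int\sigma_0\big(\la b_+,b_-'\ra-\la b_-,b_+'\ra\big)\ .
\label{B}
\end{equation}
Everything linear in $U$ is extended complex-linearly.

\subsection{Fermionic spectrum}

In the variables of \cite{CSW,KSV}, the ten-dimensional fermions are half-densities $\hat\Psi_\mu$, $\hat\Psi_\alpha$ and $\hat\rho$. The field $\hat\Psi_\alpha$ combines the internal gravitino with the gaugino. We write $(\hat\Psi,\hat\rho)=\sigma_3^{1/2}(\Psi,\rho)$ and make the invertible redefinition
\begin{equation}
\Psi_\mu=\hat\psi_\mu-\tfrac1{\sqrt2}\Gamma_\mu\zeta\ ,\qquad \rho=T-\sqrt2\,\zeta\ ,\qquad \Psi_\alpha=-\Lambda_\alpha\ ,\qquad T\equiv\Gamma^\mu\hat\psi_\mu\ .
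\label{redef}
\end{equation}
The internal spinors of one chirality are spanned by $\eta,\bar\eta_i$ and those of the other by $\bar\eta,\eta^i$ (see appendix~\ref{app-spin}). The most general decomposition of the spin-$\frac12$ fields is therefore
\begin{equation}
\begin{aligned}
\zeta&=w\otimes\eta+e^{-\Delta}\lambda^i\otimes\bar\eta_i+\mathrm{c.c.}\ ,\\
\Lambda^\alpha&=\chi^\alpha_i\otimes\eta^i+e^{-\Delta}\lambda^\alpha\otimes\bar\eta+\mathrm{c.c.}\ ,
\end{aligned}
\label{decomp}
\end{equation}
with left-handed four-dimensional spinors as coefficients. We regard $\xi=(w,\chi)$ as a spinor-valued tangent vector to field space with $q=\beta=0$, which is why we reuse the letters of \eqref{coords}. The gaugini $\lambda$ form a spinor-valued gauge parameter with $b_+=\lambda^ie_i$ and $b_-=\lambda^\alpha e_\alpha$.

The light gravitino is the mode
\begin{equation}
\hat\psi_\mu=P_L\psi_\mu(x)\otimes\bar\eta+P_R\psi_\mu(x)\otimes\eta\ .
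\label{light}
\end{equation}
We call the modes of $\hat\psi_\mu$ orthogonal to it heavy. They are the non-constant singlets and the triplets. Table~\ref{tab} anticipates how the fermions match the directions in field space and in the space of gauge parameters.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
fermions & chiral directions & gauge directions & kinetic matrices\\ \hline
chiral fermions & $w,\ \chi_i^\alpha$ & & positive\\
gaugini & & $\lambda^i,\ \lambda^\alpha$ & positive\\
heavy singlet gravitini & non-constant $q$ & & negative\\
triplet gravitini & $\beta_{ij}$ & $\kappa^i$ & negative\\ \hline
\end{tabular}
\caption{\label{tab}The untruncated spectrum, with signs given for positive $h$. The component $\kappa^i$ is defined in \eqref{Fcomp}.}
\end{table}

\section{The effective action}\label{sec-action}

We start from the ten-dimensional action in the frame form given in sections 2 and 3 of \cite{KSV}. Our pairing is half of theirs, and we rescale the action and the fermions by constants. Let $\hat a=(\mu,a)$ and $\hat\alpha=(\mu,\alpha)$ label the ten-dimensional $C_+$ and $C_-$. To quadratic order in fermions,
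\begin{equation}
2\mathcal L=\sigma_4\hat{\mathcal R}-\bar{\hat\Psi}^{\hat\alpha}\big(\slashed D\hat\Psi_{\hat\alpha}+c_{\hat a\hat\alpha\hat\beta}\Gamma^{\hat a}\hat\Psi^{\hat\beta}\big)+\bar{\hat\rho}\slashed D\hat\rho+2\bar{\hat\Psi}^{\hat\alpha}D_{\hat\alpha}\hat\rho\ ,
\label{L10}
\end{equation}
where
\begin{equation}
\begin{aligned}
\hat{\mathcal R}&=-(\dv_4e_{\hat a})(\dv_4e^{\hat a})-2e^{\hat a}(\dv_4e_{\hat a})+\tfrac16c_{\hat a\hat b\hat c}c^{\hat a\hat b\hat c}-\tfrac12c_{\hat a\hat b\hat\alpha}c^{\hat a\hat b\hat\alpha}\ ,\\
\slashed D&=\Gamma^{\hat a}\mathcal L_{e_{\hat a}}-\tfrac1{12}c_{\hat a\hat b\hat c}\Gamma^{\hat a\hat b\hat c}\ ,\qquad
D_{\hat\alpha}=\mathcal L_{e_{\hat\alpha}}-\tfrac14c_{\hat\alpha\hat b\hat c}\Gamma^{\hat b\hat c}-\tfrac12\dv_4e_{\hat\alpha}\ .
\end{aligned}
\label{ops}
\end{equation}
Here $\mathcal L_e$ acts on the spinor components as on half-densities. Up to a divergence, $\hat{\mathcal R}$ is the usual $R+4(\partial\phi)^2-\frac1{12}H^2+\frac14\tr F^2$.

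Except in section~\ref{sec-bos}, we take $g_{\mu\nu}=\eta_{\mu\nu}$ and all bosons independent of $x$. The external frame is $e^\pm_\mu=e^{-\Delta}\partial_\mu\pm e^\Delta\eta_{\mu\nu}dx^\nu$, and $[e_A,e_\mu^\pm]=-\Delta_Ae^\mp_\mu$. Hence the only structure functions with external indices are
\begin{equation}
c_{A\mu^+\nu^-}=\Delta_A\eta_{\mu\nu}\ .
\label{cext}
\end{equation}

\subsection{The kinetic terms of the scalars}\label{sec-bos}

Terms with two $x$-derivatives contain no $y$-derivative, so at each point of $Y$ they are those of a torus reduction \cite{MS}. Without vectors and $B_{\mu\nu}$, they read $\frac12R-\frac14(\partial\ln\sigma_0)^2-|\partial\chi_i^\alpha|^2$ in the metric $\sigma_2g_{\mu\nu}$. A Weyl rescaling to $g_{\mu\nu}$ gives
\begin{equation}
\mathcal L_{\rm b}=\int\sigma_2\Big[\tfrac12R+\tfrac34(\partial\ln\sigma_2)^2-\tfrac14(\partial\ln\sigma_0)^2-|\partial\chi^\alpha_i|^2\Big]\ .
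\label{Lb}
\end{equation}
The coefficient of $\frac12R$ is $e^{-K/3}$. Since $\la Z,\bar Z\ra=\sigma_3^2$, we find
\begin{equation}
K=-3\ln\mathcal N\ ,\qquad \mathcal N=\int\sigma_2=\int(S+\bar S)^{1/3}\la Z,\bar Z\ra^{1/3}\ .
\label{K}
\end{equation}
This is the heterotic counterpart of the warped K\"ahler potentials of \cite{KM,ASTW2}. Set $\Omega=e^{3\Delta-2\phi}\Omega_\eta$. For constant $\phi$ and $\Delta$, \eqref{K} takes the familiar factorized form $e^{-K}=\int(S+\bar S)\cdot\frac16\int J^3\cdot\frac\im8\int\Omega\wedge\bar\Omega$.

From now on we use the constant rescaling of $Z$ to set $\mathcal N=1$ at the configuration under study, and we write $\la X\ra=\int\sigma_2X$ for averages. In the coordinates \eqref{coords},
\begin{equation}
\mathcal N=\int\sigma_2\Big[(1+w+\bar w)\,e^{z+\bar z}\det\big(\delta_{ij}-\chi_i\cdot\bar\chi_j+M_{ik}\bar M_{jk}\big)\Big]^{1/3}\ .
\label{Ncoords}
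\end{equation}
Expanding to second order, we obtain $K_I\xi^I=-\la q\ra$ for a general tangent vector $\xi$, and
\begin{equation}
K_{I\bar J}\xi^I\bar\xi^{\bar J}=\int\sigma_2\Big[|w|^2+|\chi_i^\alpha|^2-|\beta_{ij}|^2-\tfrac13|q-\la q\ra|^2\Big]\ .
\label{metric}
\end{equation}
Since $\delta\ln\sigma_0=2\,\mathrm{Re}\,w$ and $\delta\ln\sigma_2=\frac23\mathrm{Re}\,q$, this agrees with \eqref{Lb} on the directions that occur there. The metric contains no differential operator, so it can be inverted explicitly.

\subsection{The kinetic terms of the fermions}

Define the internal operators
\begin{equation}
\sD=\gamma^a\big(e_a+\tfrac12\dv_3e_a\big)-\tfrac1{12}c_{abc}\gamma^{abc}\ ,\qquad \nabla_\alpha=e_\alpha-\tfrac14c_{\alpha bc}\gamma^{bc}\ ,
\label{intops}
\end{equation}
and set $\bD=\gamma_5\otimes\sD$ and $\slashed\Delta=\Gamma^a\Delta_a$. After the factor $\sigma_3^{1/2}$ is removed from the fermions, \eqref{ops} and \eqref{cext} give
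\begin{equation}
\slashed D=e^{-\Delta}\slashed\partial+\bD\ ,\qquad D_\mu=e^{-\Delta}\partial_\mu+\tfrac12\Gamma_\mu\slashed\Delta\ ,\qquad D_\alpha=\nabla_\alpha-\tfrac12\Delta_\alpha\ .
\label{redops}
\end{equation}
The terms of \eqref{L10} with an $x$-derivative are therefore
\begin{equation}
\mathcal L_{\rm kin}=\tfrac12\int\sigma_2\big[-\bar\Psi^\mu\slashed\partial\Psi_\mu+\bar\rho\slashed\partial\rho+2\bar\Psi^\mu\partial_\mu\rho-\bar\Psi^\alpha\slashed\partial\Psi_\alpha\big]\ .
\end{equation}
We insert \eqref{redef} and use $\Gamma^\mu\slashed\partial\Gamma_\mu=-2\slashed\partial$. The terms mixing $\hat\psi_\mu$ with $\zeta$ cancel, and the first three terms contribute $(-1+2-2)\bar\zeta\slashed\partial\zeta$. The result is diagonal,
\begin{equation}
\mathcal L_{\rm kin}=-\tfrac12\int\sigma_2\big[\bar{\hat\psi}_\mu\Gamma^{\mu\nu\rho}\partial_\nu\hat\psi_\rho+\bar\zeta\slashed\partial\zeta+\bar\Lambda^\alpha\slashed\partial\Lambda_\alpha\big]\ .
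\label{Lkin}
\end{equation}
The light gravitino is canonically normalized. By \eqref{decomp}, the kinetic matrix of $\xi$ is \eqref{metric} and that of the gaugini is $\int\sigma_0(|\lambda^i|^2+|\lambda^\alpha|^2)$.

As explained in appendix~\ref{app-sugra}, a gauge kinetic function amounts to a Lagrangian subspace $\cF$ of the complexified gauge parameters that varies holomorphically. The gaugini take values in $\cF$, and $\mathrm{Re}f$ is the Hermitian form $\mathcal B(U,\bar U)$ on it. The gaugini found above do not fill out a Lagrangian subspace, since one triplet is missing. We complete them to
\begin{equation}
\cF=\big\{(u,\tilde u)\ :\ u\in L^\perp\ ,\quad Su+\im\,\tilde u\in L\otimes\det T^*Y\big\}\ .
\label{F}
\end{equation}
This definition involves neither $\bar S$ nor $\bar L$, so $\cF$ is holomorphic. Since $L^\perp=L\oplus C_-$, its elements have
\begin{equation}
b_+=\lambda^ie_i\ ,\qquad b_-=\lambda^\alpha e_\alpha+\kappa^ie_i\ .
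\label{Fcomp}
\end{equation}
By \eqref{B}, $\mathcal B$ vanishes on $\cF$. Moreover $\cF\oplus\bar\cF$ is the whole space, so $\cF$ is Lagrangian. Finally,
\begin{equation}
\mathrm{Re}f(U,\bar U)=\int\sigma_0\big(|\lambda^i|^2+|\lambda^\alpha|^2-|\kappa^i|^2\big)\ ,
\label{Ref}
\end{equation}
in agreement with \eqref{Lkin} at $\kappa=0$.

Along $C_-$ we have $\tilde u=\im Su$, which for the Yang-Mills fields is the usual $f=-S\tr$. Along $L$ both $u$ and $\tilde u$ are free. Thus $\cF$ is not a graph over the electric parameters, and $f$ cannot be written as a matrix in the duality frame of the ten-dimensional vectors.

\subsection{Gravitino mass term and $F$-terms}

The remaining fermionic terms of \eqref{L10} all carry the factor $\frac12\sigma_3$. Apart from the terms quadratic in $\Lambda$, they fall into three groups. Using $\Gamma^\mu\Psi_\mu=T-2\sqrt2\zeta$ and the flip rules of appendix~\ref{app-spin}, we have, up to total derivatives,
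\begin{equation}
\begin{aligned}
-\bar\Psi^\mu\bD\Psi_\mu+\bar\rho\,\bD\rho&=\bar{\hat\psi}_\mu\Gamma^{\mu\nu}\bD\hat\psi_\nu-\sqrt2\,\bar\zeta\,\bD T\ ,\\
\bar\Psi^\mu\Gamma_\mu\slashed\Delta\rho&=\sqrt2\,\bar\zeta\slashed\Delta T\ ,\\
2\Delta_\alpha\bar\Psi^\alpha\Gamma^\mu\Psi_\mu+2\bar\Psi^\alpha D_\alpha\rho&=-2\bar\Lambda^\alpha(\nabla_\alpha+\tfrac12\Delta_\alpha)T+2\sqrt2\,\bar\Lambda^\alpha(\nabla_\alpha+\tfrac32\Delta_\alpha)\zeta\ .
\end{aligned}
\end{equation}
The first term in the last line comes from \eqref{cext} inserted in $c_{\hat a\hat\alpha\hat\beta}$. Altogether,
\begin{equation}
\begin{aligned}
\mathcal L_{\rm m}=\int\sigma_3\Big[&\tfrac12\bar{\hat\psi}_\mu\Gamma^{\mu\nu}\bD\hat\psi_\nu-\tfrac1{\sqrt2}\bar\zeta(\bD-\slashed\Delta)T-\bar\Lambda^\alpha(\nabla_\alpha+\tfrac12\Delta_\alpha)T\\
&+\sqrt2\,\bar\Lambda^\alpha(\nabla_\alpha+\tfrac32\Delta_\alpha)\zeta-\tfrac12\bar\Lambda^\alpha\big(\bD\Lambda_\alpha+c_{a\alpha\beta}\Gamma^a\Lambda^\beta\big)\Big]\ .
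\end{aligned}
\label{Lm}
\end{equation}
This expression includes the heavy gravitini. We compare all its other terms with \eqref{sugraL}.

Inserting \eqref{light} in the first term and using \eqref{spin1}, we get $\frac12W\bar\psi_\mu\gamma^{\mu\nu}P_R\psi_\nu+\mathrm{h.c.}$ with
\begin{equation}
W=\sqrt2\int\sigma_3\,\nu=\tfrac14\int\Omega\wedge(H+\im\,dJ)\ .
\label{W}
\end{equation}
The second form follows from \eqref{nu}. It is the superpotential of \cite{GLM,BLM,ASTW}, with the dilaton and the warp factor absorbed in $\Omega$.

To differentiate $W$, note that $\la[\cdot,\cdot],\cdot\ra$ is tensorial and totally antisymmetric on any isotropic subbundle. Antisymmetrizing \eqref{frame} then gives the exact holomorphic expression
\begin{equation}
W=\sqrt2\int\sigma_3\,e^z\Big[c_{ABC}E_1^AE_2^BE_3^C+\tfrac12\epsilon^{ijk}\big(E_i(\beta_{jk})+\chi_j\cdot E_i(\chi_k)\big)\Big]\ .
\label{Wexact}
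\end{equation}
In the linear term we use $\epsilon^{ijk}\beta_{il}c_{\bar ljk}=-\epsilon^{ijk}\tau_i\beta_{jk}$ and integrate $e_i(\beta_{jk})$ by parts. This yields
\begin{equation}
\xi^ID_IW=\sqrt2\int\sigma_3\Big[\big(q-\la q\ra-w\big)\nu+\chi_i^\alpha\nu^i_\alpha-\tfrac12\epsilon^{ijk}t_i\beta_{jk}\Big]\ .
\label{DW}
\end{equation}
For later use, the vector $G^I=K^{I\bar J}\overline{D_JW}$ has the $w$ and $\chi$ components
\begin{equation}
G^w=-\sqrt2\,e^\Delta\bar\nu\ ,\qquad G_{i\alpha}=\sqrt2\,e^\Delta\bar\nu^i_\alpha\ .
\label{G}
\end{equation}

By \eqref{decomp} and \eqref{spin1}, the second and third terms of \eqref{Lm} equal $\bar\psi_\mu\gamma^\mu\Upsilon+\mathrm{h.c.}$, where
\begin{equation}
\Upsilon=\int\sigma_3\big(\chi_i^\alpha\nu_\alpha^i-w\nu\big)+\tfrac12\int\sigma_2\big[\lambda^\alpha(\tau_\alpha+\Delta_\alpha)+\lambda^i(t_i-2\Delta_i)\big]\ .
\label{goldstino}
\end{equation}
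The first integral is $\frac1{\sqrt2}\xi^ID_IW$, as required by \eqref{sugraL}.

\subsection{$D$-terms}

Both $K$ and $W$ are invariant under \eqref{gauge}, so the moment map is
\begin{equation}
P(U)=\im K_I\,\delta_U\Phi^I=-\im\int\sigma_2(\delta_Uz+\delta_Uw)\ .
\end{equation}
From \eqref{gauge} and \eqref{frame} we have $\delta_Uw=\dv_0b_+$ and
\begin{equation}
\delta_Uz=\dv_3u+\la[u,e_j],\bar e_j\ra=\dv_3u+u^A\tau_A-e_j(u^j)+\bar e_j(u^{\bar j})\ .
\end{equation}
We integrate by parts, using $\int\sigma_2\dv_ku=(k-2)\int\sigma_2\,u(\Delta)$, and find
\begin{equation}
\begin{aligned}
P(U)=-\im\int\sigma_2\Big[\ &b_-^\alpha(\tau_\alpha+\Delta_\alpha)+b_+^i(t_i-2\Delta_i)+b_-^it_i\\
{}+{}&b_+^\alpha(\tau_\alpha-\Delta_\alpha)-b_-^{\bar i}(\bar t_i-2\bar\Delta_i)-b_+^{\bar i}\bar t_i\Big]\ .
\end{aligned}
\label{P}
\end{equation}
The first line is the restriction of $P$ to $\cF$, and the second is its restriction to $\bar\cF$. The gaugino part of \eqref{goldstino} is therefore $\frac\im2P(\lambda)$, again as required.

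For parameters without an electric vector part, \eqref{bracket} gives the more familiar form
\begin{equation}
P(\omega+s,\tilde u)=\tfrac12\int e^{2\Delta-2\phi}(d\omega-\tr sF)\wedge*J+\int e^{2\Delta}\partial_m\tilde u^m\ .
\end{equation}
The term in $s$ extends the $D$-term of \cite{BLM}. The term in $\omega$ imposes the conformally balanced condition, as in \cite{ASTW,GRT}. The magnetic term imposes $d\Delta=0$.

The magnetic component of $P$ is thus an exact one-form. Exact one-forms act trivially in \eqref{gauge}, so they are annihilated by $P$ at every point of field space. It follows that the values of $P$ at any two points have vanishing symplectic product. In other words the charges are mutually local, as a dyonic gauging requires \cite{dWST}.

\subsection{Mass terms and Yukawa couplings}

All four $N=1$ couplings are now fixed, and so are the normalizations and phases of the fermions. The second line of \eqref{Lm} is therefore a test with no free parameter. Products of two left-handed spinors are symmetric, so we can treat the fermions as commuting variables. Using \eqref{spin1} and \eqref{spin2}, this line becomes $\mathcal L_{\xi\xi}+\mathcal L_{\xi\lambda}+\mathcal L_{\lambda\lambda}+\mathrm{h.c.}$, with
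\begin{align}
\mathcal L_{\xi\xi}&=-\tfrac1{\sqrt2}\int\sigma_3\big(Q-2w\chi_i^\alpha\nu^i_\alpha\big)\ ,\label{Lxx}\\
\mathcal L_{\xi\lambda}&=\sqrt2\int\sigma_2\Big[\lambda^\alpha\big(e_\alpha+\tfrac12\tau_\alpha+\tfrac32\Delta_\alpha\big)w+\chi_j^\alpha\big(e_\alpha-\tfrac12\tau_\alpha+\tfrac12\Delta_\alpha\big)\lambda^j+c_{\alpha k\bar j}\chi_j^\alpha\lambda^k\nonumber\\
&\hspace{2.4cm}+\chi^\alpha_j\big(\bar e_j+\tfrac12\bar t_j-\bar\Delta_j\big)\lambda_\alpha+c_{\bar j\alpha\beta}\chi_j^\alpha\lambda^\beta\Big]\ ,\label{Lxl}\\
\mathcal L_{\lambda\lambda}&=-\tfrac1{\sqrt2}\int\sigma_1\big(\bar\nu\,\lambda^\alpha\lambda_\alpha+2\bar\nu^i_\alpha\lambda^i\lambda^\alpha\big)\ ,\label{Lll}
\end{align}
where
\begin{equation}
Q=\epsilon^{ijk}\big(\chi_j\cdot e_i(\chi_k)+c_{i\alpha\beta}\chi_j^\alpha\chi_k^\beta+\tfrac12c_{jk\bar l}\,\chi_i\cdot\chi_l\big)\ .
\end{equation}
We now compute the three blocks from the supergravity expressions \eqref{sugraL} and \eqref{covm}.

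\subsubsection*{Chiral fermions}

Consider the holomorphic curve with tangent $\xi=(w,\chi)$ given by
\begin{equation}
1+w(r)=(1-rw)^{-1}\ ,\qquad e^{z(r)}=1-rw\ ,\qquad \chi(r)=r\chi\ ,\qquad\beta(r)=0\ .
\end{equation}
Insert it in \eqref{Ncoords}, and treat the antiholomorphic coordinates as independent variables, marked by a prime. To first order in these,
\begin{equation}
\mathcal N=1+\tfrac13\int\sigma_2\big[\bar z'+(1-rw)\bar w'-r\chi_i\cdot\bar\chi_i'\big]\ .
\end{equation}
The coordinate $\bar\beta'$ drops out because $M(r)$ is symmetric. Hence $K$ vanishes along the curve and $K_{\bar J}$ is linear in $r$. The K\"ahler connection and the geodesic acceleration therefore vanish, and covariant derivatives of $W$ along $\xi$ are ordinary $r$-derivatives.

From \eqref{Wexact},
\begin{equation}
W(r)=\sqrt2\int\sigma_3(1-rw)\big(\nu+r\chi_i^\alpha\nu_\alpha^i+\tfrac12r^2Q+r^3C+O(r^4)\big)\ ,
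\end{equation}
where
\begin{equation}
C=c_{\alpha\beta\gamma}\chi_1^\alpha\chi_2^\beta\chi_3^\gamma+\tfrac12\epsilon^{ijk}\big(c_{i\alpha\bar l}\chi_j^\alpha\,\chi_k\cdot\chi_l+\chi_i^\alpha\,\chi_j\cdot e_\alpha(\chi_k)\big)\ .
\end{equation}
The second derivative shows that $\mathcal L_{\xi\xi}=-\frac12\xi^I\xi^JD_ID_JW$. The third gives the Yukawa couplings $\xi^I\xi^J\xi^KD_ID_JD_KW=\sqrt2\int\sigma_3(6C-3wQ)$. Along the gauge directions, the first term of $C$ is the usual coupling $\Omega\wedge\tr A^3$.

\subsubsection*{Gaugini}

We need the second fundamental form $\II$ of $\cF$. Start from a gaugino $\lambda$ and move in a general direction $(z,w,\chi,\beta)$, with $b_\pm$ always defined at the base point. To first order, the conditions \eqref{F} read
\begin{equation}
\dot b_++wu\equiv\lambda^j\dot E_j \pmod L\ ,\qquad \la\dot b_++\dot b_-,e_k\ra=-\la u,\dot E_k\ra\ ,
\end{equation}
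where $\dot E_j=\chi_j^\alpha e_\alpha+\beta_{jk}\bar e_k$. The $\bar\cF$ component of the solution is
\begin{equation}
\II_\xi\lambda:\qquad b_+=(\lambda^j\chi_j^\alpha-w\lambda^\alpha)e_\alpha+\lambda^j\beta_{jk}\bar e_k\ ,\qquad b_-=\lambda^\alpha\chi_{k\alpha}\bar e_k\ .
\label{II}
\end{equation}
Therefore $\mathcal B(\lambda,\II_\xi\lambda)=\int\sigma_0(2\lambda^k\lambda^\alpha\chi_{k\alpha}-w\lambda^\alpha\lambda_\alpha)$. Substituting \eqref{G} for $\xi$ shows that $\mathcal L_{\lambda\lambda}=-\frac12\mathcal B(\lambda,\II_G\lambda)$.

\subsubsection*{Mixed terms}

The moment map obeys $\xi^I\partial_IP(U)=-\im K_{I\bar J}\xi^I\delta_U\bar\Phi^{\bar J}$. For $q=\beta=0$ this is $-\im\int\sigma_2\big(w\dv_0b_--\la\chi_j^\alpha e_\alpha,[u,\bar e_j]\ra\big)$. We set $U=\lambda$, apply \eqref{frame} and integrate the first term by parts:
\begin{equation}
-\im\,\xi^I\partial_IP(\lambda)=\int\sigma_2\Big[\lambda^\alpha(e_\alpha+2\Delta_\alpha)w+\chi_j^\alpha\big(e_\alpha\lambda^j+c_{\alpha k\bar j}\lambda^k+\bar e_j\lambda_\alpha+c_{\bar j\alpha\beta}\lambda^\beta\big)\Big]\ .
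\end{equation}
Inserting \eqref{II} in the second line of \eqref{P} gives
\begin{equation}
-\tfrac\im2P(\II_\xi\lambda)=\tfrac12\int\sigma_2\Big[(w\lambda^\alpha-\lambda^j\chi_j^\alpha)(\tau_\alpha-\Delta_\alpha)+\lambda^\alpha\chi_{j\alpha}(\bar t_j-2\bar\Delta_j)\Big]\ .
\end{equation}
The sum of these two expressions, multiplied by $\sqrt2$, is \eqref{Lxl}. Thus all three blocks of the mass matrix agree with $N=1$ supergravity. The last two blocks test the dependence of $\cF$ on both $S$ and $L$.

\subsection{The scalar potential}

The ten-dimensional potential is $V=-\frac12\int\sigma_4\hat{\mathcal R}$. Set $d_i=\dv_4e_i$. In the complex frame, \eqref{ops} and \eqref{cext} give
\begin{equation}
\hat{\mathcal R}=-2|d_i|^2-2(e_i\bar d_i+\bar e_id_i)+2|\nu|^2-2|\nu_\alpha^i|^2+|c_{ij\bar k}|^2-|c_{i\bar j\alpha}|^2-8|\Delta_i|^2\ .
\label{R1}
\end{equation}
Next we evaluate \eqref{jacobi} for $(A,B,C,D)=(i,\bar i,j,\bar j)$. Its left-hand side is $-2(e_i\bar\tau_i+\bar e_i\tau_i)$. The terms on its right-hand side are
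\begin{equation}
\begin{gathered}
c_{i\bar i|j\bar j}=-2|\tau_i|^2+|\tau_\alpha|^2\ ,\qquad c_{ij|\bar i\bar j}=6|\nu|^2+|c_{ij\bar k}|^2-2|\nu^i_\alpha|^2\ ,\\
c_{i\bar j|\bar ij}=2|c_{ij\bar k}|^2-|c_{i\bar j\alpha}|^2\ .
\end{gathered}
\end{equation}
Hence
\begin{equation}
|c_{ij\bar k}|^2-|c_{i\bar j\alpha}|^2=-2(e_i\bar\tau_i+\bar e_i\tau_i)+2|\tau_i|^2-|\tau_\alpha|^2+6|\nu|^2-2|\nu_\alpha^i|^2\ .
\end{equation}
Substitute this in \eqref{R1} and let $p_i=\tau_i+d_i=t_i+\Delta_i$. Then
\begin{equation}
\hat{\mathcal R}=-2\dv_4(\bar p_ie_i+p_i\bar e_i)+2|p_i|^2+8|\nu|^2-4|\nu^i_\alpha|^2-|\tau_\alpha|^2-8|\Delta_i|^2\ .
\end{equation}
This is a frame version of the Lichnerowicz identity of \cite{CMTW}; compare also \cite{HLMM}. The vector in the divergence is globally defined, so
\begin{equation}
V=\int\sigma_4\Big[2|\nu_\alpha^i|^2-4|\nu|^2+\tfrac12|\tau_\alpha|^2-|t_i+\Delta_i|^2+4|\Delta_i|^2\Big]\ .
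\label{V10}
\end{equation}

We now evaluate the right-hand side of \eqref{main}. By \eqref{metric} and \eqref{DW}, the directions $w$, $\chi$ and $\beta$ contribute $2|\nu|^2$, $2|\nu^i_\alpha|^2$ and $-|t_i|^2$ respectively, each integrated with $\sigma_4$. The directions $q$ contribute
\begin{equation}
-3\int\sigma_2\big|\sqrt2e^\Delta\nu-W\big|^2=3|W|^2-6\int\sigma_4|\nu|^2\ .
\end{equation}
After subtracting $3|W|^2$, the $F$-term potential is
\begin{equation}
V_F=\int\sigma_4\big[2|\nu_\alpha^i|^2-4|\nu|^2-|t_i|^2\big]\ .
\label{VF}
\end{equation}
From \eqref{Ref} and the first line of \eqref{P}, the $D$-term potential is
\begin{equation}
V_D=\tfrac12\int\sigma_4\big[|\tau_\alpha+\Delta_\alpha|^2+|t_i-2\Delta_i|^2-|t_i|^2\big]\ .
\label{VD}
\end{equation}
Since $\tau_\alpha$ is imaginary and $\Delta_\alpha$ is real, $|\tau_\alpha+\Delta_\alpha|^2=|\tau_\alpha|^2+2|\Delta_i|^2$. The terms of $V_F+V_D$ that involve $t_i$ or $\Delta_i$ then add up to
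\begin{equation}
-|t_i|^2-2\,\mathrm{Re}(t_i\bar\Delta_i)+3|\Delta_i|^2=-|t_i+\Delta_i|^2+4|\Delta_i|^2\ .
\end{equation}
Comparing with \eqref{V10}, we conclude that $V=V_F+V_D$ for every configuration. This proves \eqref{main}.

One could instead complete the gaugini with the conjugate of the $\kappa$ directions. This gives the Lagrangian subspace $b_\pm\in C_\pm$, for which $\mathrm{Re}f$ is $\sigma_0$ times the generalized metric. That is the physical kinetic matrix of the Kaluza-Klein vectors \cite{MS}, and it corresponds to the choice made in \cite{AMP}. However, this subspace depends on $\bar S$, and it would overestimate $V$ by $\int\sigma_4|t_i|^2$. The two choices give the same potential when the $F$-terms vanish, which is the case considered in \cite{AMP}.

\section{Supersymmetry transformations}\label{sec-susy}

The ten-dimensional transformations are $\delta\hat\rho=\slashed D\hat\epsilon$ and $\delta\hat\Psi_{\hat\alpha}=D_{\hat\alpha}\hat\epsilon$ \cite{KSV}. Put $\hat\epsilon=\sigma_3^{1/2}e^\Delta\epsilon$. From \eqref{redef} we have $\sqrt2\zeta=\rho-\Gamma^\mu\Psi_\mu$, and \eqref{redops} gives
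\begin{equation}
\delta\hat\psi_\mu=\partial_\mu\epsilon+\tfrac12e^\Delta\Gamma_\mu\bD\epsilon\ ,\quad
\delta\zeta=\tfrac1{\sqrt2}e^\Delta(\bD-\slashed\Delta)\epsilon\ ,\quad
\delta\Lambda_\alpha=-e^\Delta(\nabla_\alpha+\tfrac12\Delta_\alpha)\epsilon\ .
\label{susy}
\end{equation}
Take $\epsilon=\epsilon_L(x)\otimes\bar\eta+\epsilon_R(x)\otimes\eta$. Projecting the first equation onto the light gravitino with the measure $\sigma_2$ yields $\delta P_L\psi_\mu=\partial_\mu\epsilon_L+\frac12W\gamma_\mu\epsilon_R$. The other two equations become
\begin{equation}
\begin{aligned}
\delta w&=e^\Delta\bar\nu\,\epsilon_L\ ,&\qquad \delta\lambda^i&=-\tfrac12e^{2\Delta}(\bar t_i-2\bar\Delta_i)\epsilon_L\ ,\\
\delta\chi_{i\alpha}&=-e^\Delta\bar\nu^i_\alpha\,\epsilon_L\ ,&\delta\lambda_\alpha&=-\tfrac12e^{2\Delta}(\bar\tau_\alpha+\Delta_\alpha)\epsilon_L\ .
\end{aligned}
\end{equation}
By \eqref{G}, \eqref{Ref} and \eqref{P}, these agree with \eqref{sugrasusy} at each point of $Y$.

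\subsubsection*{Supersymmetric vacua}

For constant $\epsilon_L$, the variations \eqref{susy} vanish if and only if
\begin{equation}
\nu=\nu^i_\alpha=t_i=0\ ,\qquad \tau_\alpha=0\ ,\qquad d\Delta=0\ .
\end{equation}
These are the Killing spinor equations of \cite{Str,Hull}. By \eqref{DW}, the first group is equivalent to $D_IW=0$, and it implies $W=0$. Given the first group, the other two conditions are equivalent to $P=0$. This recovers the characterization of vacua in \cite{ASTW}, with constant warping now following from a $D$-term.

\subsubsection*{Decoupling of the heavy gravitini}

According to \eqref{Lkin} and \eqref{Lm}, the mass operator of the gravitino tower is $e^\Delta\sD$. By \eqref{spin1}, the light gravitino has no mass mixing with the heavy ones precisely when
\begin{equation}
t_i=0\ ,\qquad \sqrt2\,e^\Delta\nu=m=\text{constant}\ .
\label{decouple}
\end{equation}
By \eqref{DW} and \eqref{P}, this is also precisely the condition that $D_IW$ and $P$ vanish along $q$, $\beta$ and $\kappa$. When it holds, \eqref{main} involves only the kinetic matrices of the spin-$\frac12$ fields, which are positive for positive $h$.

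In general the negative directions cannot be dropped. Take $Y=SU(2)\times T^3$ with a bi-invariant metric, constant $\phi$ and $\Delta$, and a trivial gauge field. Let $X_a$ be a left-invariant orthonormal frame, with structure constants $k\epsilon_{abc}$ along $SU(2)$, and set $H_{abc}=-k\epsilon_{abc}$. By \eqref{bracket}, the sections $\hat X_a=X_a+g(X_a)$ obey the same algebra as the $X_a$, so $c_{ab\alpha}=0$. Choose $e_j=(\hat X_{2j-1}+\im\hat X_{2j})/\sqrt2$. Then $\nu=\nu^i_\alpha=\tau_\alpha=0$, and $[e_j,\bar e_j]=-\im k\hat X_3$ gives $|t_i|^2=k^2/2$. Hence
\begin{equation}
W=0\ ,\qquad V=-\tfrac12k^2\int\sigma_4<0\ ,
\end{equation}
in agreement with $R-\frac1{12}H^2=k^2$. Positive kinetic matrices would force $V\geq-3e^K|W|^2=0$. So no choice of positive $K_{I\bar J}$ and $\mathrm{Re}f$ can reproduce the ten-dimensional potential from the superpotential \eqref{W} on all $SU(3)$ structures.

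Near a vacuum, however, \eqref{decouple} can always be arranged. Consider a supersymmetric vacuum with $h^{0,2}(Y)=0$. We claim that \emph{for any metric, two-form, gauge field and dilaton sufficiently $C^2$-close to it, there is an $SU(3)$ structure and a warp factor obeying \eqref{decouple}. Among those close to the vacuum, they are unique up to a constant rescaling of $Z$.}

To see this, fix $C_+$ and $\sigma_0$. Choosing $Z$ is then the same as choosing, up to sign, a nowhere vanishing chiral half-density $\varepsilon=\sigma_3^{1/2}\eta$. The operator $\sD_0=\sigma_3^{1/2}\sD\,\sigma_3^{-1/2}$ depends only on $C_+$, and it is elliptic and anti-Hermitian. Since $e^{3\Delta}=|\varepsilon|^2/\sigma_0$, condition \eqref{decouple} reads
\begin{equation}
\sD_0\varepsilon+m\,\sigma_0^{1/3}|\varepsilon|^{-2/3}\,\bar\varepsilon=0\ .
\label{nonlin}
\end{equation}

The vacuum gives a solution $(\varepsilon_0,m=0)$. There $L$ is closed under the bracket and isomorphic to $T^{0,1}Y$, so \eqref{Dplus} shows that $\sD=\sqrt2(\bar\partial-\bar\partial^\dagger)$ on $(0,p)$-forms. Its kernel on even forms is $H^{0,0}\oplus H^{0,2}$, which by assumption is one-dimensional. Thus $\sD_0$ has kernel $\mathbb C\varepsilon_0$ and, by complex conjugation, cokernel $\mathbb C\bar\varepsilon_0$.

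Fix the scale of $\varepsilon$ by $\int(\bar\varepsilon_0,\varepsilon-\varepsilon_0)=0$. The linearization of this condition and of \eqref{nonlin} is
\begin{equation}
(\delta\varepsilon,\delta m)\ \mapsto\ \Big(\sD_0\delta\varepsilon+\delta m\,e^{-\Delta}\bar\varepsilon_0\ ,\ \int(\bar\varepsilon_0,\delta\varepsilon)\Big)\ .
\end{equation}
The term in $\delta m$ spans the cokernel and the second entry removes the kernel. The map is therefore an isomorphism $C^{1,1/2}\oplus\mathbb C\to C^{0,1/2}\oplus\mathbb C$ of H\"older spaces. Identify nearby bundles $C_+$, and with them their spinors, by the isometric part of the orthogonal projection. The left-hand side of \eqref{nonlin} is then a smooth function of all its arguments, because $\varepsilon_0$ has no zeros. The implicit function theorem gives a locally unique solution, again without zeros. For smooth data it is smooth by elliptic regularity. This proves the claim.

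\subsubsection*{Finite truncations}

Let $\mathcal M'$ be a finite-dimensional complex submanifold of field space with non-degenerate induced metric. Let $V_F'$ be the $F$-term potential computed from the restrictions of $K$ and $W$ to $\mathcal M'$. Splitting $G$ into its tangent and normal parts, we obtain from \eqref{main}
\begin{equation}
V-V_F'=K_{I\bar J}G_\perp^I\bar G_\perp^{\bar J}+V_D\ .
\end{equation}
Consider for example a truncation of the type assumed in \cite{BLM}. Suppose that $\Delta$ is constant, that $t_i=0$, and that the tangent vectors have $q=\beta=0$, constant $w$, and $\chi$ in a finite-dimensional space. Then
\begin{equation}
V-V_F'=e^{2\Delta}\Big\la\,2|\nu^{i\,\perp}_\alpha|^2-4|\nu-\la\nu\ra|^2+\tfrac12|\tau_\alpha|^2\,\Big\ra\ .
\end{equation}
Such a truncation therefore reproduces the ten-dimensional potential if $\nu$ is constant on $Y$, $\bar\nu^i_\alpha$ lies in the span of the retained modes, and $\tau_\alpha$ is supplied by the $D$-terms of the retained vectors.

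\section{Conclusions}

We have extended the fermionic derivation of \cite{BLM} to arbitrary $SU(3)$ structures, gauge bundles, dilaton profiles and warp factors, with no truncation. The new ingredient is the holomorphic Lagrangian subspace \eqref{F}, together with the magnetic part of the moment map. With these, the standard $N=1$ formulas give the whole scalar potential and the whole spin-$\frac12$ mass matrix at every point of field space.

The heavy gravitini enter the potential through negative directions of the K\"ahler metric and of $\mathrm{Re}f$. These directions are not propagating ghosts, since no spin-$\frac12$ field lies along them. They drop out exactly when the light gravitino has no mass mixing with the heavy ones. Near a vacuum with $h^{0,2}=0$, this condition determines the $SU(3)$ structure and the warp factor in terms of the other fields.

Two extensions remain open. One is to combine the present identities with the corrections from the composite Hull connection \cite{McO,MY}. The other is to find their analogue for the $SU(7)$ structures of type II and M-theory \cite{ASTW2}.

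\appendix

\section{Spinors in four and six dimensions}\label{app-spin}

We follow \cite{FVP}. Anticommuting Majorana spinors obey $\bar\zeta\Gamma^{(r)}\zeta'=\pm\bar\zeta'\Gamma^{(r)}\zeta$, with the upper sign for rank $r=0,3$ and the lower sign for $r=1,2$. In particular $\overline{\Gamma_\mu\zeta}=-\bar\zeta\Gamma_\mu$, and $\int\sigma_3\bar\zeta\,\bD\zeta'$ is symmetric. We decompose $\Gamma^\mu=\gamma^\mu\otimes1$ and $\Gamma^a=\gamma_5\otimes\gamma^a$, with $\gamma_5=1$ on left-handed spinors. Thus $\bD$ and $\slashed\Delta$ anticommute with $\Gamma^\mu$.

In a real frame the $\gamma^a$ are imaginary and antisymmetric. Internal spinors are paired by the symmetric form $(\eta,\eta')=\eta^T\eta'$, and a bar on them denotes complex conjugation. In the complex frame we write $\gamma^i=\sqrt2\theta^i$ and $\gamma^{\bar i}=\sqrt2\iota_i$, so that $\{\theta^i,\iota_j\}=\delta^i_j$ and $(\theta^i)^*=-\iota_i$. The unit spinor $\eta$ is fixed up to sign by
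\begin{equation}
\iota_i\eta=0\ ,\qquad \bar\eta=\theta^1\theta^2\theta^3\eta\ .
\end{equation}
We set $\eta^i=\theta^i\eta$ and $\bar\eta_i=-\iota_i\bar\eta$. The non-zero pairings are $(\eta,\bar\eta)=1$ and $(\eta^i,\bar\eta_j)=\delta^i_j$, and $\theta^i\theta^j\eta=-\epsilon^{ijk}\bar\eta_k$.

Normal ordering \eqref{intops} gives $\sD=\sD_+-\sD_+^*$, where the star denotes complex conjugation, and
\begin{equation}
\begin{aligned}
\sD_+&=\sqrt2\big[\theta^i(e_i+\tfrac12t_i)-\tfrac12c_{ij\bar k}\theta^i\theta^j\iota_k-\nu\,\theta^1\theta^2\theta^3\big]\ ,\\
\nabla_\alpha&=e_\alpha+\tfrac12\tau_\alpha-c_{\alpha i\bar j}\theta^i\iota_j-\tfrac12c_{\alpha ij}\theta^i\theta^j-\tfrac12c_{\alpha\bar i\bar j}\iota_i\iota_j\ .
\end{aligned}
\label{Dplus}
\end{equation}
It follows that
\begin{equation}
\begin{aligned}
\sD\eta&=\tfrac1{\sqrt2}t_i\eta^i-\sqrt2\nu\bar\eta\ ,&\qquad \sD\bar\eta&=-\tfrac1{\sqrt2}\bar t_i\bar\eta_i+\sqrt2\bar\nu\eta\ ,\\
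\nabla_\alpha\eta&=\tfrac12\tau_\alpha\eta+\nu^i_\alpha\bar\eta_i\ ,&\nabla_\alpha\bar\eta_k&=-\bar\nu_\alpha^k\eta+c_{\alpha k\bar j}\bar\eta_j-\tfrac12\tau_\alpha\bar\eta_k\ ,\\
X_a\gamma^a\eta&=\sqrt2X_i\eta^i\ ,&X_a\gamma^a\bar\eta&=-\sqrt2X_{\bar i}\bar\eta_i\ .
\end{aligned}
\label{spin1}
\end{equation}
The operator $\nabla_\alpha$ is real, which determines its action on $\bar\eta$ and $\eta^k$. We also need
\begin{equation}
(\eta^k,X_a\gamma^a\eta^j)=-\sqrt2\,\epsilon^{kij}X_i\ ,\qquad (\eta^k,\sD\eta^l)=\tfrac1{\sqrt2}\big(\epsilon^{kij}c_{ij\bar l}-\epsilon^{kil}t_i\big)\ .
\label{spin2}
\end{equation}

\section{$N=1$ supergravity in a general duality frame}\label{app-sugra}

We quote the couplings of chapter 18 of \cite{FVP}, in Planck units and at a point where $K=0$. In this appendix $A,B$ label vector multiplets. The kinetic matrices of the left-handed fermions $\xi^I$ and $\lambda^A$ are $K_{I\bar J}$ and $\mathrm{Re}f_{AB}$, and the potential is \eqref{main}. With $G^I=K^{I\bar J}\overline{D_JW}$, the mass terms are
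\begin{equation}
\begin{aligned}
\mathcal L_{\rm m}={}&\tfrac12W\bar\psi_\mu\gamma^{\mu\nu}P_R\psi_\nu+\bar\psi_\mu\gamma^\mu\big(\tfrac1{\sqrt2}\xi^ID_IW+\tfrac\im2\lambda^AP_A\big)\\
&-\tfrac12\xi^I\xi^JD_ID_JW-m_{IA}\xi^I\lambda^A-\tfrac12m_{AB}\lambda^A\lambda^B+\mathrm{h.c.}\ ,
\end{aligned}
\label{sugraL}
\end{equation}
where
\begin{equation}
m_{IA}=\im\sqrt2\big[\partial_IP_A-\tfrac14\partial_If_{AB}(\mathrm{Re}f)^{-1\,BC}P_C\big]\ ,\qquad m_{AB}=-\tfrac12G^I\partial_If_{AB}\ .
\label{sugram}
\end{equation}
The fermion shifts are
\begin{equation}
\delta P_L\psi_\mu=\partial_\mu\epsilon_L+\tfrac12W\gamma_\mu\epsilon_R\ ,\quad \delta\xi^I=-\tfrac1{\sqrt2}G^I\epsilon_L\ ,\quad \delta\lambda^A=\tfrac\im2(\mathrm{Re}f)^{-1\,AB}P_B\,\epsilon_L\ .
\label{sugrasusy}
\end{equation}

To remove the reference to an electric frame, consider pairs $U=(u^A,\tilde u_A)$ and define
\begin{equation}
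\mathcal B(U,U')=\tfrac\im2(u^A\tilde u_A'-\tilde u_Au'^A)\ ,\qquad P(U)=P_Au^A\ ,\qquad \cF=\{\tilde u_A=\im f_{AB}u^B\}\ .
\end{equation}
The subspace $\cF$ is Lagrangian because $f$ is symmetric, and it varies holomorphically because $f$ does. On $\cF$ we have $\mathcal B(U,\bar U)=\mathrm{Re}f_{AB}u^A\bar u^B$. Hence $(\mathrm{Re}f)^{-1}(P,P)$ is the squared norm of $P|_\cF$ with respect to this Hermitian form.

Identify the gaugino with $(\lambda,\im f\lambda)\in\cF$. Let $\II_\xi\lambda$ be the $\bar\cF$ component of its derivative $(0,\im\,\xi^I\partial_If\,\lambda)$. The electric part of $\II_\xi\lambda$ is $-\frac12(\mathrm{Re}f)^{-1}\xi^I\partial_If\,\lambda$. Therefore \eqref{sugram} is equivalent to
\begin{equation}
m_{IA}\xi^I\lambda^A=\im\sqrt2\big[(\xi^I\partial_IP)(\lambda)+\tfrac12P(\II_\xi\lambda)\big]\ ,\qquad m_{AB}\lambda^A\lambda^B=\mathcal B(\lambda,\II_G\lambda)\ .
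\label{covm}
\end{equation}
These expressions involve only $\mathcal B$, $\cF$ and $P$, and so they hold in any duality frame.

\end{document}
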